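\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Anomalous critical behavior for two explosive percolation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The phase transition is studied for two standard models of explosive percolation: the adjacent edge rule of D'Souza and Mitzenmacher, and the rule of da Costa, Dorogovtsev, Goltsev, and Mendes. Both are shown to lie outside the Erd\H os--R\'enyi universality class, in contrast with all bounded-size rules. At time $t_c+\e$, the fraction of vertices in the giant component is at least $c\e^{3/4}$ for the former and $c\e^{1/2}$ for the latter, so that the giant component emerges with infinite slope. This fraction is also bounded from above by a positive power of $\e$. Moreover, the susceptibility blows up exactly at $t_c$, at a power rate strictly faster than $(t_c-t)^{-1}$. The proof compares the solution of the rate equations with self-similar functions in variables in which the unknown critical time does not appear.
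\end{abstract}

\section{Introduction}\label{seint}

When edges are added at random, one after another, to a set of $n$ vertices, a component of size comparable to $n$ usually appears after about $t_cn$ steps for some critical time $t_c$. Denote by $P_k(t)$ the limiting fraction of vertices lying in components of size $k$ after $tn$ steps, by $\rho(t)$ the limiting fraction lying in the largest component, and by $\chi(t)=\sum_kkP_k(t)$ the susceptibility for $t<t_c$. The transition is customarily described by three exponents,
\begin{equation}\label{expo}
\rho(t)\approx(t-t_c)^\beta\,,\qquad \chi(t)\approx(t_c-t)^{-\gamma}\,,\qquad P_k(t_c)\approx k^{1-\tau}\,.
\end{equation}
For uniformly chosen edges \cite{ER}, $\beta=\gamma=1$ and $\tau=5/2$. These values are remarkably robust. In an Achlioptas process, several candidate edges are offered at each step and one of them is selected according to the sizes of the components involved. If the rule treats all sizes above a fixed threshold alike (a bounded-size rule), then $t_c$ is shifted but the Erd\H os--R\'enyi exponents persist, see \cite{BBW,JS,SW} and, for the general result, \cite{RW17}.

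Rules which favor small components at every scale behave differently. Simulations in \cite{ADS} suggested that they produce a discontinuous transition, whence the name \emph{explosive percolation}. It was then argued in \cite{CDGM10}, and proved by Riordan and Warnke \cite{RW11,RW12}, that the transition is continuous. Since then, the accepted explanation of the simulations has been that such rules belong to new universality classes with a very small exponent $\beta$. This rests on numerical computations and formal scaling arguments \cite{CDGM10,CDGM14,GCBSP}, and the same expectation is expressed in \cite{RW17}. On the rigorous side, general size rules are well understood as long as the susceptibility is finite \cite{RW15}, and it is conjectured there that its blow-up time is $t_c$. As far as we know, it has not been proved for any of the explosive rules that $\rho$ grows faster than linearly at $t_c$. Our aim is to prove this for two of them.

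We consider the following process. At each step, two groups of $m_1$ and $m_2$ vertices are drawn independently and uniformly. In each group a vertex whose component is smallest is selected, and the two selected vertices are joined. The choice $m_1=m_2=1$ is the Erd\H os--R\'enyi process, and we deal with
\begin{equation}\label{rules}
\begin{array}{lll}
\mbox{(AE)} & (m_1,m_2)=(1,2), & \mbox{the adjacent edge rule \cite{DM},}\\[2pt]
\mbox{(CDGM)} & (m_1,m_2)=(2,2), & \mbox{the rule of \cite{CDGM10}.}
\end{array}
\end{equation}
The associated rate equations are
\begin{equation}\label{rate}
P_k'=k\sum_{j=1}^{k-1}Q_{1,j}Q_{2,k-j}-k\,(Q_{1,k}+Q_{2,k})\,,\qquad P_k(0)=\delta_{k,1}\,,
\end{equation}
where
\begin{equation}\label{defG}
G(t,x):=1-\sum_{k\le x}P_k(t)\,,\qquad Q_{i,k}(t):=G(t,k-1)^{m_i}-G(t,k)^{m_i}\,.
\end{equation}
For each $k$, the first $k$ equations form a closed system. The link with the random graph is known, and it is the only result on this process that we borrow. By the differential equation method \cite{Wo}, the fraction of vertices in components of size $k$ after $\lfloor tn\rfloor$ steps converges in probability to $P_k(t)$ as $n\to\infty$. In particular, $P_k\ge0$ and $\sum_kP_k\le1$. Since both rules are merging in the sense of \cite{RW12}, it follows from that paper that the fraction of vertices in the largest component converges in probability to
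$$
\rho(t):=1-\sum_{k\ge1}P_k(t)\,,\qquad t\ge0\,.
$$
We set $t_c:=\inf\{t\ge0:\rho(t)>0\}$. Our main result reads as follows.

\begin{theorem}\label{th1}
Define
\begin{equation}\label{values}
(\kappa,\beta_0,\gamma_0):=\left(\frac3{10},\frac34,\frac74\right)\ \mbox{ for (AE)},\qquad(\kappa,\beta_0,\gamma_0):=\left(\frac15,\frac12,2\right)\ \mbox{ for (CDGM)}.
\end{equation}
For both rules, $t_c\in(0,\infty)$ and there are positive constants $\alpha$, $c$, and $C$ such that:
\begin{itemize}
\item[(i)] $c\,\e^{\beta_0}\le\rho(t_c+\e)\le C\e^\alpha$ for $\e\in(0,1]$.
\item[(ii)] $c\,(t_c-t)^{-1-\alpha}\le\chi(t)\le C(t_c-t)^{-\gamma_0}$ for $t\in[0,t_c)$.
\item[(iii)] $\sum_{k>x}P_k(t_c)\le Cx^{-\alpha}$ for $x>0$, whereas $\sum_kk^\kappa P_k(t_c)=\infty$.
\end{itemize}
\end{theorem}

Thus none of the three Erd\H os--R\'enyi laws holds. If the exponents in \eqref{expo} exist, then
$$
0<\beta\le\beta_0<1\,,\qquad 1<\gamma\le\gamma_0\,,\qquad 2<\tau\le2+\kappa<\frac52\,.
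$$
The upper bound in (i) turns the continuity result of \cite{RW12} into a power law for these rules, and (ii) shows that the blow-up time of the susceptibility and the percolation threshold coincide. We do not prove that the exponents exist, and our bounds are not expected to be sharp: for (CDGM), the numerical values are $\beta\approx0.056$, $\gamma\approx1.11$, and $\tau\approx2.048$ \cite{CDGM10,CDGM14}. The product rule of \cite{ADS} is not covered either.

The difficulty is that the expected scaling is of the second kind, as it is for gelation in coagulation equations \cite{BNV}. With $d:=m_1+m_2-1$ and $\kappa'=\tau-2$, dimensional analysis only gives $\beta=\kappa'/(1-d\kappa')$ and leaves $\kappa'$ free. Furthermore, a self-similar subsolution lying below the solution blows up too late to give information at $t_c$.

We get around this with a device taken from the study by Iagar and Lauren\c cot \cite{IL} of eternal solutions to a singular diffusion equation, where the similarity exponent is also a free parameter. There, the profile is divided by the relevant power to produce a function $w$, the logarithmic derivative $rw'$ is written as a function $\Phi(w)$, and explicit subsolutions and supersolutions are constructed for $\Phi$ rather than for $w$. All rescalings of a profile share the same $\Phi$. In our setting, this means that a single inequality $s\partial_sw\ge\Phi(w)$ compares the solution with a self-similar function at all its times simultaneously, so that $t_c$ plays no role. Comparing slopes at equal heights goes back to \cite{KPP,FM}, and propagating a first-order inequality up to a blow-up time is in the spirit of \cite{FML}. What is needed in addition here is a substitute for the maximum principle, since after a Laplace transform the nonlinearity is not monotone.

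\medskip

The paper is organized as follows. In Section~\ref{sebp} we pass to Laplace transforms and show how a lower bound on the transform produces a giant component. Section~\ref{seii} contains the substitute for the maximum principle. It is an inequality stating that, if a non-increasing function is spread over several scales, then its square has a substantially smaller center of mass. This is where the choice of the smaller component is exploited. In Section~\ref{seaf} we introduce $w$ and $\Phi$ and prove the comparison result. The opposite bounds are derived in Section~\ref{seub}, at the end of which the proof of Theorem~\ref{th1} is completed. Throughout, $c$ and $C$ denote positive constants depending only on the rule.

\section{Basic properties of $G$}\label{sebp}

The function $G(t,\cdot)$ is the tail of the probability distribution which gives mass $P_k(t)$ to $k$ and mass $\rho(t)$ to $\infty$. It is non-increasing, equals $1$ on $[0,1)$, and tends to $\rho(t)$ at infinity. We extend the susceptibility by setting $\chi(t):=\int_0^\infty G(t,x)\,dx\in[1,\infty]$. Summing \eqref{rate} over $k\le x$ gives
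\begin{equation}\label{flux}
\partial_tG(t,x)=\sum_{k\le x}k\left[Q_{1,k}\,G(t,x-k)^{m_2}+Q_{2,k}\,G(t,x-k)^{m_1}\right]\ge0\,,
\end{equation}
so that $G$, $\rho$, and $\chi$ are non-decreasing in time. We also have
\begin{equation}\label{QP}
0\le Q_{i,k}\le m_i\,G(t,k-1)^{m_i-1}P_k\le2P_k\,.
\end{equation}
In particular, $P_1'\ge-4P_1$ and $P_1$ stays positive.

As is usual for coagulation equations (see, e.g., \cite{MP}), we work with Laplace transforms. For $s>0$ and $i,j\in\{1,2\}$, let
$$
H_j(t,s):=\int_0^\infty e^{-sx}G(t,x)^j\,dx\,,
$$
$$
f:=sH_1=1-\sum_kP_ke^{-sk}\,,\qquad B_i:=sH_{m_i}=1-\sum_kQ_{i,k}e^{-sk}\,.
$$
The function $f$ is increasing and concave in $s$, non-decreasing in $t$, and $\rho\le f\le1$. Since $|P_k'|\le3k$, the series may be differentiated term by term, and \eqref{rate} becomes
\begin{equation}\label{eqf}
\partial_tf=\partial_s(B_1B_2)\,,\qquad t\ge0\,,\ s>0\,.
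\end{equation}
Let $t_b:=\sup\{t\ge0:\chi(t)<\infty\}$. Clearly $t_b\le t_c$.

\begin{lemma}\label{lemma.mom}
We have $t_b\ge1/4$, and $t\mapsto G(t,\cdot)$ is continuous from $[0,t_b)$ to $L^1((0,\infty),(1+x)dx)$. If $t_b<\infty$, then $\chi(t)\to\infty$ as $t\to t_b$.
\end{lemma}

\begin{proof}
Fix $X>0$ and put $I_p(t):=\int_0^Xx^pG(t,x)\,dx$. Then $\sum_{k\le X}kP_k\le I_0$ and $\sum_{k\le X}k^2P_k\le2I_1$. By \eqref{flux} and \eqref{QP}, $\partial_tG(t,x)\le4\sum_{k\le x}kP_kG(t,x-k)$, whence
$$
0\le I_0'\le4I_0^2\,,\qquad0\le I_1'\le12\,I_0I_1\,.
$$
The first inequality shows that, if $\chi(t_0)<\infty$, then $\chi$ is finite on $[t_0,t_0+1/(4\chi(t_0)))$. This gives the first and last claims. The two inequalities also show that $I_0$ and $I_1$ are locally Lipschitz continuous on $[0,t_b)$, uniformly in $X$. The continuity follows, $G$ being monotone in time.
\end{proof}

The next lemma is a deterministic version of the classical doubling argument for the emergence of a giant component, compare \cite{RW12,SW}.

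\begin{lemma}\label{lemma.growth}
Let $C_0:=6^{d+1}$. For $t\ge0$ and $s>0$,
\begin{equation}\label{growth}
\rho\left(t+\frac{C_0s}{f(t,s)^d}\right)\ge\frac{f(t,s)}6\,.
\end{equation}
Consequently, $t_c<\infty$ and
\begin{equation}\label{typeI}
f(t,s)^d\le\frac{C_0s}{t_c-t}\,,\qquad t\in[0,t_c)\,,\ s>0\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $f=f(t,s)$. Since $d\ge2$, we have $\int_0^\infty e^{-y}\max\{1,y^{-1/d}\}\,dy<3$, while $f=\int_0^\infty e^{-y}G(t,y/s)\,dy$. There is thus $L>0$ such that $g:=G(t,L)$ satisfies
\begin{equation}\label{gL}
g\ge\frac f3\,,\qquad Lg^d\ge\frac1s\left(\frac f3\right)^d\,.
\end{equation}
Next, keeping in \eqref{flux} only the terms $Q_{1,k}$ with $x<k\le2x$, we find at all times
$$
\partial_tG(2x)\ge x\,G(x)^{m_2}\left(G(x)^{m_1}-G(2x)^{m_1}\right)\ge x\,G(x)^d\left(G(x)-G(2x)\right)\,.
$$
Define $g_0:=g$, $t_0:=t$, and
$$
g_{j+1}:=(1-2^{-j-2})\,g_j\,,\qquad t_{j+1}:=t_j+\frac{(j+2)\log2}{2^jL\,(g/2)^d}\,,\qquad j\ge0\,.
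$$
Then $g_j\ge g/2$. If $G(t_j,2^jL)\ge g_j$, then $y:=G(\cdot,2^{j+1}L)$ satisfies $y'\ge2^jL(g/2)^d(g_j-y)$ after time $t_j$, so that $y(t_{j+1})\ge g_{j+1}$. By induction, $G(t_j,2^jL)\ge g/2$ for all $j$. Since $t_j\le t+6\cdot2^d/(Lg^d)$, letting $j\to\infty$ and using \eqref{gL} gives \eqref{growth}. Finally, \eqref{growth} implies that $t_c\le t+C_0s/f^d$.
\end{proof}

\section{An inequality for non-increasing functions}\label{seii}

In this section, $h:=0.42$.

\begin{lemma}\label{lemma.right}
If $z\ge0$ and $g$ is nonnegative and non-increasing on $(0,\infty)$, then
$$
2\int_0^\infty ye^{-zy}g(y)^2\,dy\le\left(\int_0^\infty(1+hzy)\,e^{-zy}g(y)\,dy\right)^2\,.
$$
\end{lemma}

\begin{proof}
By the layer cake representation and Minkowski's inequality, it suffices to consider $g=\mathbf 1_{(0,l)}$ with $l\in(0,\infty]$. There is equality for $z=0$. For $z>0$ and $v=zl$, we have to show that
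$$
k(v):=(p_0+hp_1)^2-2p_1\ge0\,,\quad\mbox{ where }\ p_0:=1-e^{-v}\,,\ \ p_1:=1-(1+v)e^{-v}\,.
$$
Now $k'(v)=2e^{-v}k_1(v)$ with $k_1(v):=(p_0+hp_1)(1+hv)-v$. We have $k_1(0)=k_1'(0)=0$ and
$$
k_1''(v)=e^{-v}\left[3h-1-h(2-3h)v-h^2v^2\right]\,.
$$
As $1/3<h<2/3$, the function $k_1$ is first convex and then concave. It is therefore positive near zero and changes sign at most once. Hence $k\ge\min\{k(0),k(\infty)\}$, and we conclude since $k(0)=0$ and $k(\infty)=(1+h)^2-2>0$.
\end{proof}

\begin{proposition}\label{prop.ineq}
Let $z\in[0,3/4]$ and let $U$ be a bounded probability density on $(0,\infty)$ with finite mean $\mu$, such that $x\mapsto e^{zx}U(x)$ is non-increasing. If
\begin{equation}\label{crit}
(3.49-1.06z)\int_0^\infty e^{-1.8x}U(x)\,dx\ge1+hz(\mu-1)\,,
\end{equation}
then
\begin{equation}\label{concl}
\int_0^\infty(x-1)\,e^{zx}U(x)^2\,dx\le0\,.
\end{equation}
\end{proposition}

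\begin{proof}
Put $\zeta:=hz$ and
$$
q:=\left(\frac12\int_0^1y^3e^{zy}\,dy\right)^{1/2},\quad X:=\int_0^1(1-x)^2U\,dx\,,\quad Y:=\int_1^\infty(1+\zeta(x-1))\,U\,dx\,.
$$
Since $\int_0^1(1-x)^3e^{-zx}dx=2q^2e^{-z}$, the Cauchy--Schwarz inequality and Lemma~\ref{lemma.right} give, respectively,
$$
\int_0^1(1-x)e^{zx}U^2\,dx\ge\frac{e^zX^2}{2q^2}\,,\qquad\int_1^\infty(x-1)e^{zx}U^2\,dx\le\frac{e^zY^2}2\,.
$$
It is thus enough to prove that $X\ge qY$.

We first estimate $q$. We have $8q^2=\sum_{k\ge0}4z^k/((k+4)\,k!)$. Comparing coefficients with those of $(1+0.4z)^2$ and $(1-0.4z)^{-2}$, and noting that the sum is below $1.84$ for $z=3/4$, we obtain
\begin{equation}\label{qbounds}
\frac{1+0.4z}{\sqrt8}\le q\le\frac1{\sqrt8\,(1-0.4z)}\,,\qquad q<0.48\,.
\end{equation}
Let $p:=q(1-\zeta)$ and $M:=0.6+1.8q(1-\zeta/2)$. Then
\begin{equation}\label{pM}
p\ge0.31\,,\qquad M\le1+p\,,\qquad\frac Mq\ge3.49-1.06z\,.
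\end{equation}
Indeed, the first and third inequalities follow from the lower and upper bounds in \eqref{qbounds}. The second one is equivalent to $q(0.8+0.1\zeta)\le0.4$, and holds because $0.48\times0.8315<0.4$.

Consider now
$$
\psi(x):=\left[(1-x)^2+p+q\zeta x\right]\mathbf 1_{(0,1)}(x)-Me^{-1.8x}\,.
$$
The choice of $M$ gives $\int_0^\infty\psi\,dx=0$, and $\psi<0$ on $(1,\infty)$. Since $1.8^2p>1$, we have $1.8(y^2+p)>2y$ for all $y$, so that $e^{1.8x}[(1-x)^2+p]$ is increasing. Its value at $x=0$ is $1+p\ge M$, and therefore $\psi\ge0$ on $(0,1)$. As $U$ is non-increasing, we infer that $\int\psi U\,dx\ge U(1)\int\psi\,dx=0$. Observing that $qY=\int_1^\infty(p+q\zeta x)U\,dx$, this reads
$$
X-qY\ge M\int_0^\infty e^{-1.8x}U\,dx-q\left(1+\zeta(\mu-1)\right)\,.
$$
The right-hand side is nonnegative by \eqref{crit} and \eqref{pM}.
\end{proof}

\section{An alternative formulation of \eqref{eqf} for $t<t_b$}\label{seaf}

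From now on, $\kappa$ is given by \eqref{values} and $\nu:=1+\kappa$. For $t\in[0,t_b)$ and $s>0$, let
$$
F(t,s):=\int_0^sf(t,r)\,dr\,,\qquad E(t,s):=\frac{sf(t,s)}{F(t,s)}\,.
$$
Since $\rho(t)=0$, the functions $B_i(t,\cdot)$ vanish at $s=0$, and integrating \eqref{eqf} gives
\begin{equation}\label{eqF}
\partial_tF=B_1B_2=s^2H_{m_1}H_{m_2}\,.
\end{equation}
We also have
\begin{equation}\label{Fs}
\frac F{s^2}=\int_0^1vH_1(t,sv)\,dv\,,\qquad\frac{2F-sf}{s^3}=-\int_0^1v^2\,(\partial_sH_1)(t,sv)\,dv\,.
\end{equation}
Together with Lemma~\ref{lemma.mom}, this shows that $E\in(1,2)$ for $s>0$, and that $F/s^2$, $E$, and
\begin{equation}\label{ell}
\ell:=\frac{(1-\kappa)\,s}{2-E}
\end{equation}
extend to positive continuous functions on $[0,t_b)\times[0,\infty)$. At $s=0$, we have $E=2$ and $F/s^2=\chi/2$.

\subsection{Self-similar comparison functions}

We compare $F$ with
$$
F_{A,b}(s):=As^2(s+b)^{\kappa-1}\,,\qquad A>0\,,\ b\ge0\,.
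$$
For fixed $A$, the family $F_{A,b}(s)=b^\nu F_{A,1}(s/b)$ is self-similar. The parameter $b$ stands for the inverse of the typical component size, and $b=0$ corresponds to the critical time. Following \cite{IL}, we eliminate $b$ by observing that $w=F_{A,b}/(As^\nu)$ solves $sw'=\Phi(w)$, where
$$
\Phi(w):=(1-\kappa)\,w\left(1-w^{1/(1-\kappa)}\right)\,,\qquad w\in[0,1]\,.
$$
We extend $\Phi$ by $\Phi(w):=\nu(1-w)$ for $w\ge1$ and set $\Psi(w):=\Phi(w)+\nu w$. Then $\Psi$ is non-decreasing, and $\Psi(w)/w$ decreases strictly from $2$ to $0$. Our goal is to prove that, for some $A>0$,
\begin{equation}\label{barrier}
s\,\partial_sw\ge\Phi(w)\,,\qquad\mbox{where }\ w:=\frac{F(t,s)}{As^\nu}\,.
\end{equation}
This inequality is equivalent to $f\ge As^\kappa\Psi(w)$, and also to $E\ge\Psi(w)/w$. Solving the latter for $A$, we see that \eqref{barrier} holds at $(t,s)$ if and only if $A\le a(t,s)$, where
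\begin{equation}\label{defa}
a:=\left\{\begin{array}{ll}
a^+:=Fs^{-2}\,\ell^{1-\kappa} & \mbox{ if }\ E\ge\nu\,,\\[4pt]
a^-:=f/(\nu s^\kappa) & \mbox{ if }\ E\le\nu\,.
\end{array}\right.
\end{equation}
The function $a$ is positive and continuous on $[0,t_b)\times[0,\infty)$.

\begin{lemma}\label{lemma.ode}
Let $t\in[0,t_b)$, $s_0\in[0,1)$, and $A>0$ be such that $a(t,\cdot)\ge A$ on $[s_0,1]$. Define
$$
b(s):=\left(\frac{As^2}{F(t,s)}\right)^{1/(1-\kappa)}-s\,,\qquad b_0:=\max\{b(s_0),0\}\,.
$$
Then $F(t,\cdot)\ge F_{A,b_0}$ and $f(t,\cdot)\ge F_{A,b_0}'$ on $[s_0,1]$.
\end{lemma}

\begin{proof}
The function $b$ is continuous on $[0,1]$ and, for $s>0$,
$$
w=\left(\frac s{s+b}\right)^{1-\kappa},\qquad b'=\frac{(s+b)(2-E)}{(1-\kappa)s}-1\,.
$$
Where $b>0$, we have $w<1$ and \eqref{barrier} reads $2-E\le(1-\kappa)s/(s+b)$, that is, $b'\le0$. Hence $b\le b_0$ on $[s_0,1]$, which is the first claim. By \eqref{barrier} and the monotonicity of $\Psi$, we then have $f\ge As^\kappa\Psi(F_{A,b_0}/(As^\nu))=F_{A,b_0}'$.
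\end{proof}

\subsection{Time derivative of $a$ at a minimum point}

For $j\in\{1,2\}$, let
$$
\mu_j:=-\ell\,\frac{\partial_sH_j}{H_j}=\ell\ \frac{\int_0^\infty xe^{-sx}G^j\,dx}{\int_0^\infty e^{-sx}G^j\,dx}\,.
$$
These functions are continuous on $[0,t_b)\times[0,\infty)$. Since $G$ is non-increasing in $x$, Chebyshev's integral inequality gives $\mu_2\le\mu_1$.

\begin{lemma}\label{lemma.dta}
On $[0,t_b)\times[0,\infty)$,
\begin{equation}\label{dta}
\partial_t\log a^+=\frac{H_{m_1}H_{m_2}}{Fs^{-2}}\left(2-\kappa-\mu_{m_1}-\mu_{m_2}\right)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $s>0$. Since $E=s\,\partial_s\log F$, we deduce from \eqref{eqF} that
$$
\partial_tE=s\,\partial_s\left(\frac{\partial_tF}F\right)=\frac{\partial_tF}F\left(2-E-\frac s\ell\,(\mu_{m_1}+\mu_{m_2})\right)\,.
$$
Inserting this in $\partial_t\log a^+=\partial_tF/F+(1-\kappa)\partial_tE/(2-E)$ and using \eqref{ell} gives \eqref{dta}. As $a^+$ and the right-hand side of \eqref{dta} are continuous up to $s=0$, we may integrate in time and let $s\to0$ to cover the remaining case.
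\end{proof}

The following result plays the role of the maximum principle, and it dictates the values of $\kappa$.

\begin{lemma}\label{lemma.touch}
Let $t\in[0,t_b)$ and $s\in[0,1]$ be such that $E(t,s)\ge\nu$, $a(t,s)\le1/16$, and $a(t,r)\ge a(t,s)$ for all $r\in[s,1]$. Then $\partial_ta^+(t,s)\ge0$.
\end{lemma}

\begin{proof}
We write $a$, $E$, $\ell$, and $\mu_j$ for the values at $(t,s)$, and set $\lambda:=\nu/E$. By \eqref{dta}, we have to prove that
\begin{equation}\label{goal}
\mu_{m_1}+\mu_{m_2}\le2-\kappa\,.
\end{equation}

\noindent\textbf{Step 1: lower bound on $H_1$.} Since $G=1$ on $[0,1)$ and $s\le1$, \eqref{Fs} gives $F/s^2\ge(1-e^{-1})/2>1/4$. Thus $\ell^{1-\kappa}\le4a\le1/4$ and $\ell\le1/4$. Also, $s\le\ell$ because $E\ge\nu$, so that $s+3\ell\le1$. We apply Lemma~\ref{lemma.ode} with $s_0=s$ and $A=a$, for which $b_0=\ell-s$. Since $F_{A,b}'(r)=Ar(r+b)^{\kappa-2}(2b+\nu r)$, we obtain
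$$
H_1(t,s+\sigma\ell)\ge a\,\ell^{\kappa-1}(1+\sigma)^{\kappa-2}(E+\nu\sigma)\,,\qquad\sigma\in[0,3]\,.
$$
There is equality for $\sigma=0$ by \eqref{defa}. Therefore
\begin{equation}\label{ratio}
\frac{H_1(t,s+\sigma\ell)}{H_1(t,s)}\ge(1+\sigma)^{\kappa-2}(1+\lambda\sigma)\,,\qquad\sigma\in[0,3]\,,
\end{equation}
and comparing the derivatives at $\sigma=0$ yields
\begin{equation}\label{mu1}
\mu_1\le2-\kappa-\lambda\,.
\end{equation}
If $\lambda\ge1-\kappa/2$, then $\mu_2\le\mu_1\le1-\kappa/2$ and \eqref{goal} holds. We thus assume that $\lambda<1-\kappa/2$.

\medskip

\noindent\textbf{Step 2: reduction to Proposition~\ref{prop.ineq}.} Let $\theta:=0.9$ for (CDGM) and $\theta:=\lambda$ for (AE). In view of \eqref{mu1}, it suffices in both cases to show that $\mu_2\le\theta$. Set $z:=\theta s/\ell$, and let $U$ be the probability density proportional to $e^{-zx}G(t,\theta x/\ell)$. Then $e^{zx}U$ is non-increasing, the mean of $U$ is $\mu=\mu_1/\theta$, and \eqref{concl} is exactly the inequality $\mu_2\le\theta$. Moreover,
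$$
R:=\int_0^\infty e^{-1.8x}U(x)\,dx
$$
is the left-hand side of \eqref{ratio} for $\sigma=1.8/\theta$, and $\sigma<3$ since $\theta\ge0.65$. Finally, \eqref{ell} gives $E=2-(1-\kappa)z/\theta$. It remains to check that $z\le3/4$ and that \eqref{crit} holds.

\medskip

\noindent\textbf{Step 3: the rule (CDGM).} Here $E=2-8z/9$, and $\lambda=1.2/E<0.9$ means that $z<3/4$. By \eqref{ratio} with $\sigma=2$ and \eqref{mu1},
$$
R\ge3^{-1.8}\left(1+\frac{2.4}E\right)\ge0.1384\ \frac{E+2.4}E\,,\qquad\mu-1\le1-\frac4{3E}\,.
$$
Consequently,
\begin{align*}
&E\left[(3.49-1.06z)R-1-hz(\mu-1)\right]\\
&\qquad\ge0.1384\,(3.49-1.06z)\left(4.4-\frac{8z}9\right)-\left(2-\frac{8z}9\right)-0.42z\left(\frac23-\frac{8z}9\right)\\
&\qquad\ge0.125-0.466z+0.5z^2\,,
\end{align*}
which is positive since $0.466^2<0.25$.

\medskip

\noindent\textbf{Step 4: the rule (AE).} Here $1.3=\lambda E=2\lambda-0.7z$, so that $\lambda=0.65+0.35z$, and $\lambda<0.85$ means that $z<4/7$. By \eqref{ratio} and \eqref{mu1},
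$$
R\ge2.8\left(\frac\lambda{\lambda+1.8}\right)^{1.7}\,,\qquad\mu-1\le\frac{1.7}\lambda-2\le0.62\,.
$$
The second derivative of the lower bound for $R$ with respect to $\lambda$ has the sign of $1.26-2\lambda$, so this bound is concave on $[0.65,0.85]$. Its values at the two endpoints exceed $0.293$ and $0.405$, respectively. Hence $R\ge0.293+0.19z$, and
$$
(3.49-1.06z)R-1-hz(\mu-1)\ge0.022+0.092z-0.202z^2\,.
$$
The right-hand side is concave and is positive at $z=0$ and at $z=4/7$. This proves \eqref{crit}, and the lemma.
\end{proof}

\subsection{Lower bound on $f$}

\begin{proposition}\label{prop.lower}
There is $A\in(0,1/16]$ such that \eqref{barrier} holds on $[0,t_b)\times(0,1]$. In addition,
\begin{equation}\label{lower}
f(t,s)\ge\frac A2\,s^\kappa\qquad\mbox{ for }\ t\in[0,t_b)\ \mbox{ and }\ \chi(t)^{-1/(1-\kappa)}\le s\le1\,.
\end{equation}
\end{proposition}

\begin{proof}
Fix $A_1\in(0,1/16]$ with $A_1<\min_{[0,1]}a(0,\cdot)$. We claim that $e^ta(t,s)>A_1$ on $[0,t_b)\times[0,1]$. Otherwise, there are a first time $t_1\in(0,t_b)$ and a point $s_1\in[0,1]$ with $e^{t_1}a(t_1,s_1)=A_1$. Then $a(t_1,\cdot)$ attains its minimum over $[0,1]$ at $s_1$, and
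$$
\log a(t,s_1)-\log a(t_1,s_1)\ge t_1-t\,,\qquad t\in[0,t_1)\,.
$$
Along some sequence of times increasing to $t_1$, the same alternative occurs in \eqref{defa}. If it is the second one, then $s_1>0$ and $\partial_t\log f(t_1,s_1)\le-1$, although $f$ is non-decreasing in time. If it is the first one, then $E(t_1,s_1)\ge\nu$ and $\partial_t\log a^+(t_1,s_1)\le-1$, which contradicts Lemma~\ref{lemma.touch}. The claim follows. As $t_b\le t_c<\infty$, we have $a\ge A:=A_1e^{-t_b}$, which is \eqref{barrier}.

We now apply Lemma~\ref{lemma.ode} with $s_0=0$, for which $b_0=(2A/\chi(t))^{1/(1-\kappa)}$. For $s$ as in \eqref{lower} we have $s\ge b_0$, and thus $f\ge F/s\ge As(2s)^{\kappa-1}\ge As^\kappa/2$.
\end{proof}

\section{Upper bound on $f$}\label{seub}

The continuity proof of \cite{RW11,RW12} is based on the fact that some mass is left behind at every size scale. We need a scale-invariant form of this fact. Let $K:=2^dC_0$, with $C_0$ as in Lemma~\ref{lemma.growth}.

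\begin{lemma}\label{lemma.left}
There is $\eta>0$ with the following property. Let $t_1\ge t_c$, $s>0$, $g:=f(t_1,s)$, and $T:=s/g^d$. If
\begin{equation}\label{hyp}
t_1-t_c\le T\le\frac1{4K}\qquad\mbox{ and }\qquad f(t_1,r)\le g\left(\frac rs\right)^{1/8}\ \mbox{ for }\ r\ge s\,,
\end{equation}
then $s\,\partial_sf(t_1,s)\ge\eta g$.
\end{lemma}

\begin{proof}
For $t\in[0,t_1]$, set
$$
y(t):=\frac sg\,\partial_sf(t,s)=\frac1g\sum_kske^{-sk}P_k(t)\,.
$$
We have $0<y\le1$, since $P_1>0$ and $s\partial_sf\le f\le g$. As $(1-e^{-1})G(t,x)\le f(t_1,1/x)$, it follows from \eqref{hyp} that
\begin{equation}\label{Gup}
G(t,x)\le2g\,\omega(sx)\,,\qquad\omega(u):=\max\{1,u^{-1/8}\}\,.
\end{equation}
Letting $x\nearrow k$ gives $G(t,k-1)\le2g\omega(sk)$. By \eqref{QP} and the definition of $B_i$, we deduce that
\begin{equation}\label{Bup}
Q_{i,k}\le Cg^{m_i-1}\omega(sk)P_k\,,\qquad B_i(t,s)\le Cg^{m_i}\,.
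\end{equation}

We next estimate the derivatives of $B_i$. On the one hand, \eqref{Gup} gives
$$
\sum_kske^{-sk}\omega(sk)^2P_k\le\sum_k\min\{1,(sk)^{3/4}\}P_k\le\int_0^1u^{-1/4}G(t,u/s)\,du\le Cg\,.
$$
Hence, by \eqref{Bup} and the Cauchy--Schwarz inequality,
\begin{equation}\label{B1}
s\,\partial_sB_i=\sum_kske^{-sk}Q_{i,k}\le Cg^{m_i}y^{1/2}\,.
\end{equation}
On the other hand, for $N\ge1$, we treat separately the terms with $sk\le N$ and with $sk>N$ to find
$$
\sum_k(sk)^2e^{-sk}\omega(sk)P_k\le Ngy+Ce^{-N/2}G(t,1/s)\le Ngy+Cge^{-N/2}\,.
$$
The choice $N=2\log(e/y)$ leads to
\begin{equation}\label{B2}
s^2|\partial_s^2B_i|\le Cg^{m_i}\,y\log(e/y)\,.
\end{equation}
We insert \eqref{Bup}, \eqref{B1}, and \eqref{B2} in \eqref{eqf} and in its derivative with respect to $s$, and drop the nonnegative term $2\partial_sB_1\partial_sB_2$ in the latter. This gives, for $t\in[0,t_1]$,
\begin{equation}\label{twoineq}
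\partial_tf(t,s)\le\frac{Cg}T\,y^{1/2}\,,\qquad y'\ge-\frac CT\,y\log(e/y)\,.
\end{equation}

Let $t_0:=t_c-KT$, which is nonnegative since $t_c\ge1/4$. Then $t_1-t_0\le(K+1)T$, and \eqref{typeI} gives $f(t_0,s)\le g/2$. Thus $f(\cdot,s)$ increases by at least $g/2$ on $[t_0,t_1]$. By the first inequality in \eqref{twoineq}, there is $t_2\in[t_0,t_1]$ with $y(t_2)\ge c$. The second inequality states that the derivative of $\log\log(e/y)$ is at most $C/T$. Integrating it over $[t_2,t_1]$ bounds $y(t_1)$ from below by a constant.
\end{proof}

\begin{corollary}\label{cor.upper}
Let $\alpha:=\min\{\eta/2,1/8\}$. Then
\begin{equation}\label{upper}
f(t_c+\e,s_0)\le Cs_0^\alpha\qquad\mbox{ for }\ s_0>0\ \mbox{ and }\ \e\in[0,s_0]\,.
\end{equation}
\end{corollary}

\begin{proof}
Set $t_1:=t_c+\e$. Since $f\le1$, the function $r\mapsto r^{-\alpha}f(t_1,r)$ attains its maximum over $[s_0,\infty)$ at some point $s$. With the notation of Lemma~\ref{lemma.left}, the second condition in \eqref{hyp} is then satisfied, and $\e\le s\le T$. However, $s\partial_sf(t_1,s)\le\alpha g<\eta g$. We conclude that $T>1/(4K)$, that is, $g^d<4Ks$. As $g\le1$ and $\alpha\le1/d$, this implies that $g\le(4Ks)^\alpha$. The maximum is therefore at most $(4K)^\alpha$.
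\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

We already know that $1/4\le t_b\le t_c<\infty$. Note that $1-d\kappa=2/5$ for both rules, so that $\beta_0=5\kappa/2$ and $\gamma_0=5(1-\kappa)/2$.

\begin{proof}[Proof of Theorem~\ref{th1}~(i)]
Letting $t\to t_b$ in \eqref{lower} and using Lemma~\ref{lemma.mom}, we obtain
\begin{equation}\label{crittail}
f(t_b,s)\ge\frac A2\,s^\kappa\,,\qquad s\in(0,1]\,.
\end{equation}
By \eqref{growth} and the monotonicity of $\rho$, there is $C_1\ge1$ such that
$$
\rho\left(t_b+C_1s^{2/5}\right)\ge\frac A{12}\,s^\kappa\,,\qquad s\in(0,1]\,.
$$
This shows that $t_c=t_b$, and the choice $s=(\e/C_1)^{5/2}$ gives the lower bound. The upper bound follows from \eqref{upper}, since $\rho(t_c+\e)\le f(t_c+\e,\e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}~(ii)]
Let $t\in[0,t_c)=[0,t_b)$. Combining \eqref{typeI} and \eqref{lower} for $s=\chi(t)^{-1/(1-\kappa)}$, we find $t_c-t\le Cs^{2/5}=C\chi(t)^{-1/\gamma_0}$, which is the upper bound. Next, \eqref{upper} with $\e=0$ gives
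\begin{equation}\label{Gcrit}
G(t,x)\le G(t_c,x)\le2f(t_c,1/x)\le Cx^{-\alpha}\,,\qquad x>0\,.
\end{equation}
Therefore,
$$
H_2(t,0)\le\int_0^{\chi}Cx^{-\alpha}\,dx+C\chi^{-\alpha}\int_\chi^\infty G\,dx\le C\chi^{1-\alpha}\,.
$$
Dividing \eqref{eqF} by $s^2$, integrating in time, and letting $s\to0$, we obtain $\chi'=2H_{m_1}(t,0)H_{m_2}(t,0)$. As $m_2=2$ and $H_{m_1}(t,0)\le\chi$, this yields $\chi'\le C\chi^{2-\alpha}$. Since $\chi$ blows up at $t_c$, integration gives $\chi(t)\ge c(t_c-t)^{-1/(1-\alpha)}$. The lower bound follows because $1/(1-\alpha)\ge1+\alpha$ and $t_c-t$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}~(iii)]
The first assertion is contained in \eqref{Gcrit}, which also shows that $\rho(t_c)=0$. If $\sum_kk^\kappa P_k(t_c)$ were finite, then the dominated convergence theorem would give
$$
\frac{f(t_c,s)}{s^\kappa}=\sum_k\frac{1-e^{-sk}}{(sk)^\kappa}\,k^\kappa P_k(t_c)\longrightarrow0\qquad\mbox{ as }\ s\to0\,,
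$$
in contradiction with \eqref{crittail}.
\end{proof}

\end{document}
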